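\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Gevrey thresholds for the 1D screened Vlasov--Poisson equation]{Sharp Gevrey thresholds for the one dimensional screened Vlasov--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Gevrey regularity needed for small solutions of the screened Vlasov--Poisson equation on $\R\times\R$ to decay like free transport. Wei proved that Gevrey-2 is enough. For a repulsive force and nonnegative data with a second moment, we prove the same decay rates in Gevrey-3. Both exponents are optimal: in Gevrey-$\sigma$, with $\sigma>2$ in the attractive case and $\sigma>3$ in the repulsive case, the $t^{-2}$ decay of the force fails for generic data, however small.
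\end{abstract}
\maketitle

\section{Introduction}
We consider the screened Vlasov--Poisson (or Vlasov--Yukawa) equation on $\R\times\R$,
\begin{equation}\label{VY}
\pa_tf+v\pa_xf-q\pa_x\phi\,\pa_vf=0,\qquad (1-\pa_x^2)\phi=\rho=\int_\R f\dd v,\qquad f|_{t=0}=f_0 .
\end{equation}
For $f\ge0$ the force is repulsive if $q=1$ and attractive if $q=-1$. In two or more dimensions, small data of finite regularity decay like free transport \cite{CHL,D,IRW}. In one dimension, Iacobelli, Rossi and Widmayer \cite{IRW} obtained long time stability for analytic data and conjectured global stability in Gevrey-2. This was proved by Wei \cite{W}: for either sign of $q$, if $f_0\in W^{4,1}$ is smooth and $\|(\pa_x+\pa_v)^{n+1}f_0\|_{L^1}\le (n!)^2/10^4$ for all $n\ge0$, then
\begin{equation}\label{Wei}
|\pa_x^n\rho(x,t)|\le 3^n(n!)^2(t+1)^{-n-1}/10^3,\qquad\forall\ n\ge0,\ t\ge0 .
\end{equation}
To our knowledge this is the best result so far, and it was not known whether Gevrey regularity is needed at all. We find the exact threshold for each sign.

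All our data belong to $W^{\infty,1}=\bigcap_nW^{n,1}(\R^2)$. For such data the classical iteration gives a unique solution in $C(\R;W^{\infty,1})$. Indeed, $|\pa_x\phi|\le\frac12\|f_0\|_{L^1}$ controls the change of the velocities, and hence controls $\rho$ and $\pa_x^2\phi=\phi-\rho$, on bounded time intervals. We write $\langle p\rangle=(1+p^2)^{1/2}$.

\begin{theorem}\label{thm1}
Let $q=1$ and $R\ge1$. There are $\eps_0,C>0$, depending only on $R$, such that if $0\le f_0\in W^{\infty,1}$, $0<\eps\le\eps_0$ and
\begin{equation}\label{data}
\|\langle v-x\rangle^2(\pa_x+\pa_v)^{n+1}f_0\|_{L^1}\le\eps R^n(n!)^3,\qquad\forall\ n\ge0,
\end{equation}
then the solution of \eqref{VY} satisfies
\[
|\pa_x^n\rho(x,t)|\le C\eps(2R)^n(n!)^3(t+1)^{-n-1},\qquad\forall\ n\ge0,\ t\ge0,\ x\in\R .
\]
\end{theorem}

For the converse we use all derivatives. Let
\[
\|f\|_{\sigma,j}=\sup_{\gamma\in\mathbb N^2}(|\gamma|!)^{-\sigma}\|\langle v-x\rangle^j\pa_{x,v}^\gamma f\|_{L^1},
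\]
and let $X_{\sigma,j}$ be the closure in this norm of $\{0\le f\in C_c^\infty(\R^2):\|f\|_{\sigma,j}<\infty\}$.

\begin{theorem}\label{thm2}
Assume one of the following:
\begin{center}
{\rm(a)} $q=-1$, $\sigma>2$, $j\ge0$;\quad {\rm(b)} $q=1$, $\sigma>3$, $j\ge0$;\quad {\rm(c)} $q=1$, $\sigma>2$, $j=0$.
\end{center}
{\rm(i)} For every $M>0$ there is $0\le f_0\in C_c^\infty(\R^2)$ such that
\[
\|f_0\|_{\sigma,j}\le1/M,\qquad \sup_{t\ge0}\,(t+1)^2\|\pa_x\phi(t)\|_{L^\infty}>M .
\]
In cases {\rm(a)} and {\rm(b)}, $f_0$ is supported in a ball independent of $M$.

\noindent{\rm(ii)} The data for which $\limsup_{t\to\infty}t^2\|\pa_x\phi(t)\|_{L^\infty}=\infty$ form a dense $G_\delta$ subset of $X_{\sigma,j}$.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Since $\|\pa_x\phi\|_{L^\infty}\le\|\pa_x\rho\|_{L^\infty}$, Theorem \ref{thm2} rules out the decay of $\pa_x\rho$ at the rate $t^{-2}$. So for nonnegative localized data, the free transport rates hold for all small Gevrey-$\sigma$ data if and only if $\sigma\le2$ when $q=-1$, and if and only if $\sigma\le3$ when $q=1$.
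\item Theorem \ref{thm1} has two hypotheses that are absent from \cite{W}, the sign of $f_0$ and the weight. Neither can be dropped. For the sign, use (a) and the symmetry $(q,f)\mapsto(-q,-f)$. For the weight, use (c). By (a) and (c), the exponent $2$ is optimal in the unweighted norm of \cite{W} for both signs of $q$.
\item We do not decide whether the bound $\|\rho\|_{L^\infty}\lesssim t^{-1}$ itself can fail above the thresholds.
\item Gevrey-3 is also the regularity in Landau damping on the torus \cite{IPWW}, where it is due to echoes. Here it is due to the two-stream instability.
\end{itemize}

We use the pseudo-conformal variables of \cite{FOPW}, with the time shifted by one as in \cite{W}:
\[
\tau=\frac1{t+1},\quad s=1-\tau,\quad y=\tau x,\quad p=(t+1)v-x,\quad g(s,y,p)=f(x,v,t).
\]
Then $g(0,y,p)=f_0(y,y+p)$, and for $0\le s<1$ equation \eqref{VY} becomes
\begin{gather}
\pa_sg+p\pa_yg+E\pa_pg=0,\quad E=-q\tau^{-1}\pa_y\Phi,\quad (1-\tau^2\pa_y^2)\Phi=\varrho=\int_\R g\dd p,\label{g}\\
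\pa_x^n\rho=\tau^{n+1}\pa_y^n\varrho,\qquad \pa_x\phi=\tau^2\pa_y\Phi .\label{back}
\end{gather}
For $\varrho$, $\Phi$ and the functions $r,u,\psi$ below, a subscript $n$ stands for $\pa_y^n$. As $\Phi=\frac1{2\tau}e^{-|y|/\tau}*\varrho$, we have, in both $L^2$ and $L^\infty$,
\begin{equation}\label{ell}
\|\Phi_n\|\le\|\varrho_n\|,\qquad\tau\|\Phi_{n+1}\|\le\|\varrho_n\|,\qquad\tau^2\|\Phi_{n+2}\|\le2\|\varrho_n\| .
\end{equation}

The exponents are suggested by a formal computation. On a background of unit density, the mode $e^{iky}$ has frequency $\omega=k\tau^{-1/2}(1+\tau^2k^2)^{-1/2}$. If $q=-1$ this is a growth rate (the Jeans instability), and $\int_0^1\omega\dd\tau\sim k^{1/2}$. If $q=1$ the mode oscillates, and it can grow only because the particles have different values of $p$. An energy estimate bounds this growth rate by $\min(\omega,\sqrt{k\omega})$, whose integral is of order $k^{1/3}$.

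To exploit this we use the multiphase formulation \cite{Z,G,BEH}. Fix $s_0$, and for each $b\in\R$ let $r(s,y,b)$ and $u(s,y,b)$ solve
\begin{equation}\label{ru}
\pa_sr+\pa_y(ur)=0,\quad \pa_su+u\pa_yu=E,\quad r|_{s=s_0}=g(s_0,y,b),\quad u|_{s=s_0}=b .
\end{equation}
The characteristics of \eqref{g} issued from the line $p=b$ form the graph $p=u(s,y,b)$, and $r\dd y$ is the mass that they carry. Thus the solution of \eqref{ru} exists and stays smooth as long as $\pa_yu$ is bounded, and $\varrho=\int r\dd b$.

\begin{proposition}\label{prop1}
Under the assumptions of Theorem \ref{thm1}, for $0\le s<1$ we have $\|\varrho\|_{L^\infty}\le2\eps$ and $\|\varrho_n\|_{L^2}\le C\eps n(1.1R)^n(n!)^3$ for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{prop1}, the inequality $\|\varrho_n\|_{L^\infty}\le\|\varrho_n\|_{L^2}+\|\varrho_{n+1}\|_{L^2}$ and \eqref{back}.
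\end{proof}

For Theorem \ref{thm2} we prescribe the solution at a late time. Fix $0<\eta<1/10$ so small that $\sigma(1-\eta)>2(1+\eta)$ in cases (a), (c) and $\sigma(1-\eta)>3$ in case (b). For large $T$ let
\begin{gather*}
\eps=T^{-\eta},\qquad L=(\eps T)^{1/2},\qquad T_1=L^2\ln^2T,\qquad s_1=1-1/T_1,\\
(k,P)=(T^{1+\eta},1)\ \text{ in (a)},\qquad (LT,1)\ \text{ in (b)},\qquad (T^{1+\eta},LT^{-\eta})\ \text{ in (c)}.
\end{gather*}
Then, as $T\to\infty$,
\begin{equation}\label{par}
k^{1/\sigma}=o(L),\quad T^{1+\eta}\le k\le T^{3/2},\quad 1\le P\le L,\quad \eps T=o(T_1),\quad T_1=o(T).
\end{equation}
Fix an even Gevrey-$\frac32$ function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We take
\begin{equation}\label{late}
g(s_1,y,p)=\eps P^{-1}\chi(y)\big[\mu(p/P)+a\Re\big(h(p/P)e^{iky}\big)\big].
\end{equation}
Constants $c,C$ and those implied by $\lesssim$ are positive. They never depend on $\eps$, $T$, the time, or the order of differentiation.

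\begin{proposition}\label{prop2}
There is a compactly supported Gevrey-$\frac32$ function $\mu\ge0$, depending only on $q$, with the following property. For each $M>0$ and all large $T$ there are a number $a$ and a smooth function $h$ with
\begin{equation}\label{ah}
0<a\le e^{-cL},\qquad |h|\le T\mu,\qquad\|\pa_p^nh\|_{L^\infty}\le C^{n+1}e^{Ck^{1/\sigma}}(n!)^\sigma\quad\forall\ n\ge0,
\end{equation}
such that the solution of \eqref{g}, \eqref{late} satisfies $\sup_{s_1\le s<1}\|\pa_y\Phi(s)\|_{L^\infty}>M$.
\end{proposition}

\begin{proposition}\label{prop3}
If \eqref{ah} holds and $T$ is large, the solution of \eqref{g}, \eqref{late} satisfies
\[
\|\pa_{y,p}^\gamma g(0)\|_{L^\infty}\le\eps P^{-1}C^{|\gamma|+1}(|\gamma|!)^\sigma,\qquad\forall\ \gamma\in\mathbb N^2 .
\]
The support of $g(0)$ has area at most $CP$ and lies in the ball of radius $CP$ about the origin.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
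(i) Apply Propositions \ref{prop2} and \ref{prop3} with a slightly smaller exponent in place of $\sigma$. The solution is nonnegative since $aT\le1$. The function $f_0(x,v)=g(0,x,v-x)$ has $\|f_0\|_{\sigma,j}\le CT^{-\eta}$, because in each case $P=1$ or $j=0$. Now use \eqref{back} and take $T$ large.

(ii) If $f$ solves \eqref{VY} and $\tilde f$ solves it up to an error $e$, then
\begin{equation}\label{L1}
\begin{gathered}
\|\pa_x(\phi-\tilde\phi)\|_{L^\infty}\le\tfrac12\|f-\tilde f\|_{L^1},\\
\tfrac{\mathrm d}{\mathrm dt}\|f-\tilde f\|_{L^1}\le\tfrac12\|\pa_v\tilde f\|_{L^1}\|f-\tilde f\|_{L^1}+\|e\|_{L^1}.
\end{gathered}
\end{equation}
So the set $O_M$ of data with $\sup_t(t+1)^2\|\pa_x\phi\|_{L^\infty}>M$ is open in $X_{\sigma,j}$. To see that it is dense, let $f^1$ be a solution with compactly supported data in $X_{\sigma,j}$. By (i) there is a solution $f^2$ with compactly supported data in $O_M$ of arbitrarily small norm. The translate $f^2_d=f^2(x-d(t+1),v-d,t)$ is also a solution, and its data have the same norm. On a bounded time interval, $\tilde f=f^1+f^2_d$ solves \eqref{VY} up to an error $O(e^{-d})$ in $L^1$. By \eqref{L1}, $\tilde f(0)\in O_M$ for large $d$. Hence $O_M$ is dense, and Baire's theorem applies to $\bigcap_{M\in\mathbb N}O_M$. This is the set in (ii), since $\pa_x\phi$ is bounded.
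\end{proof}

Proposition \ref{prop1} is proved in Sections 2 and 3. As in \cite{W}, the weights depend on both the time and the order of the derivative. The new ingredient is an energy in which the loss of derivatives caused by the force cancels. The interplay between a degenerate energy and a Gevrey exponent is familiar from weakly hyperbolic equations \cite{CJS}, and a forced Burgers equation was used to remove a nonintegrable force in \cite{H}. Propositions \ref{prop2} and \ref{prop3} are proved in Sections 4 and 5. The instabilities are those of Jeans and Penrose \cite{P}, here with time-dependent coefficients, and the passage from linear to nonlinear growth is in the spirit of \cite{GS}. High frequency instabilities were used against singular limits of Vlasov equations in \cite{HH,HN}. Prescribing a solution at an intermediate time and solving backwards appears in \cite{B}.

\section{Estimate for weight functions and products}
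For $n\ge1$ and $0<\tau\le1$ define
\begin{gather*}
\kappa_n=1+n^3\tau,\qquad\omega_n=\min(n^{3/2}\tau^{-3/4},\tau^{-3/2}),\qquad\lambda_n=\omega_n+n\tau^{-1/4},\\
\Lambda_n=\frac1{100}\int_\tau^1\lambda_n\dd\tau',\qquad B_n=R^n(n!)^3e^{\Lambda_n},\\
\alpha_n=\max\big\{1,\min\big(n^{3/4},(n^2\tau)^{-3/4}\big)\big\},\qquad\beta_n=\frac{n^3}{\tau\kappa_n^2\omega_n}.
\end{gather*}
Each of $\kappa_n,\omega_n,\alpha_n,\beta_n$ changes by a bounded factor when $n$ changes by a bounded factor. We will use this without comment. In Sections 2 and 3 the constants depend only on $R$.

\begin{lemma}\label{lem21}
{\rm(i)} $\Lambda_n$ is nondecreasing in $n$, $\Lambda_n\le0.08n$, and $n^3B_n\le B_{n+1}\lesssim n^3B_n$.

\noindent{\rm(ii)} If $W$ is one of $\alpha_nB_n$, $\beta_nB_n$, $\kappa_n^{-2}B_n^2$, then $W$ increases with $s$ and $\int_0^s\lambda_nW\dd s'\le100W(s)$.

\noindent{\rm(iii)} $\alpha_n\le n^{3/4}$, $\beta_n\le n^{3/2}\tau^{-1/4}$ and $n\beta_n\le\omega_n$.

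\noindent{\rm(iv)} If $n^2\tau\ge1$, then $\alpha_n=1$, $n^3\beta_n\le\omega_n$ and $\tau^{1/2}\beta_n\le\kappa_n^{-1}$.

\noindent{\rm(v)} If $n^2\tau\le1$, then
\[
n^3\tau^{-1/2}\kappa_n^{-1}\le\alpha_n\omega_n,\qquad\alpha_n(1+n^{-2}\tau^{-1/4})\le2n^{-3}\omega_n,\qquad n\tau^{1/4}\beta_n\le\omega_n\kappa_n^{-1}.
\]
\end{lemma}

\begin{proof}
We have $\int_0^1\lambda_n\dd\tau\le4n+2n+\frac43n$ and $\lambda_n\le\lambda_{n+1}\le(1+1/n)^{3/2}\lambda_n$, which gives (i). Let $\zeta=n^2\tau$. Then
\begin{align*}
&\omega_n=n^3\zeta^{-3/4},&&\beta_n=n^{3/2}\tau^{-1/4}\kappa_n^{-2}&&\text{if }\zeta\le1,\\
&\omega_n=\tau^{-3/2},&&\beta_n=n^3\tau^{1/2}\kappa_n^{-2}&&\text{if }\zeta\ge1 .
\end{align*}
Thus $\alpha_n,\beta_n,\kappa_n^{-1}$ are nonincreasing in $\tau$, and (ii) follows from $\pa_sB_n=\lambda_nB_n/100$. For $\zeta\ge1$, (iii) and (iv) follow from $\kappa_n\ge n^3\tau$. Let $\zeta\le1$. Then $n\beta_n/\omega_n=\zeta^{1/2}\kappa_n^{-2}\le1$, which completes (iii). For (v), note that
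\[
\frac{n^3\tau^{-1/2}}{\kappa_n\omega_n}=n^{3/4}\frac{(n^3\tau)^{1/4}}{1+n^3\tau}\le\min(n^{3/4},\zeta^{-3/4})=\alpha_n .
\]
Also $\alpha_nn^{-2}\tau^{-1/4}\le n^{-3/4}\zeta^{-1/4}\le\zeta^{-3/4}$, and $n\tau^{1/4}\beta_n=n^{5/2}\kappa_n^{-2}$ while $\omega_n\ge n^3$.
\end{proof}

For functions of $(y,b)$ we use the norms
\[
\|F\|_{1,2}=\int_\R\langle b\rangle\|F\|_{L^2_y}\dd b,\qquad\|F\|_{\infty,2}=\sup_b\|F\|_{L^2_y}.
\]

\begin{lemma}\label{lem22}
Let $N\ge4$, and assume that
\begin{equation}\label{RU}
\|r_n\|_{1,2}\le\cR\alpha_nB_n\quad(1\le n\le N),\qquad\|u_n\|_{\infty,2}\le\cU\beta_nB_n\quad(1\le n\le N+1).
\end{equation}
Then $\|u_1\|_{L^\infty}\lesssim\cU\tau^{-1/4}$, and
\begin{align}
\sum_{i=1}^{m-1}\binom mi\|u_ir_{m-i}\|_{1,2}&\lesssim\cR\cU(\tau^{-1/4}\alpha_m+\beta_m)mB_{m-1},&&2\le m\le N+1,\label{ur}\\
\sum_{i=1}^{m-1}\binom mi\|u_iu_{m-i}\|_{\infty,2}&\lesssim\cU^2\tau^{-1/4}\beta_mmB_{m-1},&&2\le m\le N+2.\label{uu}
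\end{align}
\end{lemma}

\begin{proof}
In each product we put the factor with the smaller index, say $i\le m/2$, in $L^\infty_y$. As $i+1\le N$, the Sobolev inequality and Lemma \ref{lem21} (i), (iii) give
\[
\|u_i\|_{L^\infty}\lesssim\cU\tau^{-1/4}i^5B_i,\qquad\int\langle b\rangle\|r_i\|_{L^\infty_y}\dd b\lesssim\cR i^4B_i .
\]
The other index $m-i$ is comparable to $m$. Since $\binom mi\ge(m/i)^i\ge2^{i-1}m/i$,
\[
\binom miB_iB_{m-i}\le\binom mi^{-2}e^{\Lambda_i}B_m\lesssim i^23^{-i}mB_{m-1}.
\]
Summing over $i$ gives \eqref{ur} and \eqref{uu}.
\end{proof}

\section{Estimate of the density function}
In this section $q=1$, $f_0\ge0$ satisfies \eqref{data}, and $(r,u)$ solves \eqref{ru} with $s_0=0$. In particular $r\ge0$. Define the energy
\[
\cH_n=\tau\iint r\,u_n^2\dd y\dd b+\int\varrho_n\Phi_n\dd y,\qquad\text{where}\quad\int\varrho_n\Phi_n\dd y=\|\Phi_n\|_{L^2}^2+\tau^2\|\Phi_{n+1}\|_{L^2}^2 .
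\]
Fix $\tau_0\in(0,1)$ and $N\ge4$ with $(N-2)^2\tau_0>1$. Suppose that $(r,u)$ exists on an interval $[0,s_*]\subset[0,1-\tau_0]$. Let $\cR,\cU,\cE$ be the smallest numbers such that \eqref{RU} and
\[
\cH_n^{1/2}\le\cE\kappa_n^{-1}B_n\qquad(1\le n\le N)
\]
hold on $[0,s_*]$. They are finite, because $E\in C([0,s_*];H^m)$ for every $m$. All constants below are independent of $N$ and $\tau_0$. By the choice of $N$, the inequality $n^2\tau\le1$ forces $n<N-2$.

We make the bootstrap assumption $\cU\le\eps^{1/2}$, with $\eps$ small. Then $\int_0^{s_*}\|u_1\|_{L^\infty}\dd s\le\ln2$. Let $U=u|_{b=0}$. From \eqref{ru},
\[
(\pa_s+u\pa_y)r=-u_1r,\qquad(\pa_s+u\pa_y)(u-U)=-(u-U)\pa_yU .
\]
The operator $\pa_x+\pa_v$ in \eqref{data} is $\pa_y$, and $v-x=b$. Integrating along characteristics, we get
\begin{equation}\label{zero}
\int\langle b\rangle^2\|r\|_{L^\infty_y}\dd b\le2\eps,\qquad|u-U|\le2|b| .
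\end{equation}
Also, $\|F\|_{L^2}^2\le\|F\|_{L^1}\|F'\|_{L^1}$ and \eqref{data} give $\|r_n(0)\|_{1,2}\le\eps R^n(n!)^3$ for $n\ge1$.

\begin{lemma}\label{lem31}
For $1\le n\le N+1$ we have $\|\Phi_{n+1}\|_{L^2}\lesssim(\cR+\cE)n^3\kappa_n^{-2}B_n$. Moreover $\cU\lesssim\cR+\cE$.
\end{lemma}

\begin{proof}
If $n^3\tau\le1$, use $\|\Phi_{n+1}\|_{L^2}\le\cH_{n+1}^{1/2}$. If $n^3\tau\ge1$ and $n\le N$, use $\|\Phi_{n+1}\|_{L^2}\le\tau^{-1}\cH_n^{1/2}$. If $n=N+1$, use $\|\Phi_{N+2}\|_{L^2}\le2\tau^{-2}\|\varrho_N\|_{L^2}$ and $\alpha_N=1$. This proves the first bound. Next,
\begin{equation}\label{un}
(\pa_s+u\pa_y)u_n=-\tau^{-1}\Phi_{n+1}-Q_n,\qquad Q_n=\frac12\sum_{i=1}^n\binom{n+1}iu_iu_{n+1-i},
\end{equation}
and \eqref{uu} gives
\begin{equation}\label{Qn}
\|Q_n\|_{\infty,2}\lesssim\cU^2n\tau^{-1/4}\beta_nB_n .
\end{equation}
By the definition of $\beta_n$, for each $b$,
\[
\frac{\mathrm d}{\mathrm ds}\|u_n\|_{L^2_y}\le\frac12\|u_1\|_{L^\infty}\|u_n\|_{L^2_y}+\tau^{-1}\|\Phi_{n+1}\|_{L^2}+\|Q_n\|_{L^2_y}\lesssim(\cR+\cE+\cU^2)\lambda_n\beta_nB_n .
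\]
Since $u_n(0)=0$, Lemma \ref{lem21} (ii) gives $\cU\lesssim\cR+\cE+\cU^2$. The last term is absorbed.
\end{proof}

\begin{lemma}\label{lem32}
We have $\cR\lesssim\eps+\eps^{1/2}\cE$.
\end{lemma}

\begin{proof}
For $1\le n\le N$,
\[
(\pa_s+u\pa_y)r_n=-ru_{n+1}-\sum_{i=1}^n\binom{n+1}iu_ir_{n+1-i}.
\]
By \eqref{ur} and $n\beta_n\le\omega_n$, the $\|\cdot\|_{1,2}$ norm of the sum is $\lesssim\cR\cU\lambda_n\alpha_nB_n$. If $n^2\tau\ge1$, then \eqref{zero} and Lemma \ref{lem21} (iv) give
\[
\|ru_{n+1}\|_{1,2}\lesssim\eps\,\cU n^3\beta_nB_n\le\eps\,\cU\omega_nB_n .
\]
If $n^2\tau\le1$ we use the energy instead. By the Cauchy--Schwarz inequality in $b$, \eqref{zero} and Lemma \ref{lem21} (v),
\[
\|ru_{n+1}\|_{1,2}\le(2\eps)^{1/2}\tau^{-1/2}\cH_{n+1}^{1/2}\lesssim\eps^{1/2}\cE\,n^3\tau^{-1/2}\kappa_n^{-1}B_n\le\eps^{1/2}\cE\omega_n\alpha_nB_n .
\]
The $L^2_y$ estimate and Lemma \ref{lem21} (ii) now give $\cR\lesssim\eps+\eps\,\cU+\eps^{1/2}\cE+\cR\cU$. The last term is absorbed.
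\end{proof}

\begin{lemma}\label{lem33}
We have $\cE\lesssim\cR+\eps^{1/2}\cU$.
\end{lemma}

\begin{proof}
Let $1\le n\le N$. By Plancherel's theorem, $\int\varrho_n\Phi_n\le\min(\|\varrho_n\|_{L^2}^2,\tau^{-2}\|\varrho_{n-1}\|_{L^2}^2)$. Suppose that $n^2\tau\ge1$. We use the second bound if $n\ge2$, and the first if $n=1$, in which case $\tau=1$. Together with \eqref{zero} and Lemma \ref{lem21} (iv), this gives
\begin{equation}\label{early}
\cH_n\lesssim(\cR^2+\eps\,\cU^2)\kappa_n^{-2}B_n^2\qquad\text{if }n^2\tau\ge1 .
\end{equation}

Now let $n^2\tau\le1$. Since $\pa_s\tau=-1$, the continuity equation and \eqref{un} give
\begin{equation}\label{kin}
\frac{\mathrm d}{\mathrm ds}\,\tau\iint ru_n^2=-\iint ru_n^2-2\iint ru_n\Phi_{n+1}-2\tau\iint ru_nQ_n .
\end{equation}
The density satisfies
\begin{gather*}
\pa_s\varrho_n+\pa_y\Big(U\varrho_n+\int ru_n\dd b+J_n\Big)=0,\\
J_n=\int\Big((u-U)r_n+\sum_{i=1}^{n-1}\binom niu_ir_{n-i}\Big)\dd b .
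\end{gather*}
Differentiating the symbol of $(1-\tau^2\pa_y^2)^{-1}$, we find $\frac{\mathrm d}{\mathrm ds}\int\varrho_n\Phi_n=2\int\Phi_n\pa_s\varrho_n+2\tau\|\Phi_{n+1}\|_{L^2}^2$. Moreover, $\varrho_n=\Phi_n-\tau^2\Phi_{n+2}$ gives $2\int U\varrho_n\Phi_{n+1}=-\int\pa_yU(\Phi_n^2-\tau^2\Phi_{n+1}^2)$. Therefore
\begin{equation}\label{pot}
\frac{\mathrm d}{\mathrm ds}\int\varrho_n\Phi_n=2\iint ru_n\Phi_{n+1}-\int\pa_yU(\Phi_n^2-\tau^2\Phi_{n+1}^2)+2\int(J_n+\tau\Phi_{n+1})\Phi_{n+1}.
\end{equation}
The terms $\iint ru_n\Phi_{n+1}$ in \eqref{kin} and \eqref{pot} cancel. This is where $q=1$ is used. We obtain
\[
\frac{\mathrm d}{\mathrm ds}\cH_n\le\|u_1\|_{L^\infty}\cH_n+2(2\eps\tau\cH_n)^{1/2}\|Q_n\|_{\infty,2}+2\|J_n+\tau\Phi_{n+1}\|_{L^2}\|\Phi_{n+1}\|_{L^2}.
\]
By \eqref{ell}, \eqref{zero}, \eqref{ur} and Lemma \ref{lem21} (iii), (v),
\[
\|J_n+\tau\Phi_{n+1}\|_{L^2}\lesssim\cR\big(\alpha_n+n^{-2}\tau^{-1/4}\alpha_n+n^{-2}\beta_n\big)B_n\lesssim\cR n^{-3}\omega_nB_n .
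\]
By \eqref{Qn} and Lemma \ref{lem21} (v), $\tau^{1/2}\|Q_n\|_{\infty,2}\lesssim\cU^2\omega_n\kappa_n^{-1}B_n$. With Lemma \ref{lem31} we arrive at
\[
\frac{\mathrm d}{\mathrm ds}\cH_n\lesssim\big(\cU\cE^2+\eps^{1/2}\cE\cU^2+\cR(\cR+\cE)\big)\lambda_n\kappa_n^{-2}B_n^2 .
\]
We integrate from the time $\tau=n^{-2}$, using \eqref{early} and Lemma \ref{lem21} (ii). This gives
\[
\cE^2\lesssim\cR^2+\eps\,\cU^2+\cU\cE^2+\eps^{1/2}\cE\cU^2+\cR\cE,
\]
and the lemma follows from $\cU\le\eps^{1/2}$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
For small $\eps$, Lemmas \ref{lem31}--\ref{lem33} give $\cR+\cE+\cU\le C\eps\le\frac12\eps^{1/2}$. Since $\cU$ is continuous in $s_*$ and vanishes at $s_*=0$, the solution of \eqref{ru} and these bounds extend to $[0,1-\tau_0]$. As $N$ may be arbitrarily large and $\tau_0$ arbitrarily small, $\|\varrho_n\|_{L^2}\le C\eps\alpha_nB_n\le C\eps n(e^{0.08}R)^n(n!)^3$ for all $n\ge1$ and $s<1$. The bound for $\varrho$ is in \eqref{zero}.
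\end{proof}

\section{Lower bound of the force field}
We turn to Proposition \ref{prop2}. We first omit the cutoff $\chi(y)$ in \eqref{late}. The resulting solution $g^\per$ of \eqref{g} is periodic in $y$, and it exists for $s_1\le s<1$ for the same reason as solutions of \eqref{VY}. Write
\[
g^\per(s,y,p)=\eps P^{-1}G(z,Y,p/P),\qquad z=kP(s-s_1),\qquad Y=ky\in\R/2\pi\mathbb Z .
\]
We only use $0\le z\le z_*$, where $z_*$ corresponds to $\tau=0.9/T$. Then $z_*\le kP/T_1$, which is at most $T$ in all cases and at most $T^{2\eta}$ in case (a). Let $\Pi=\int G\dd p-\int\mu\dd p$. Norms and Fourier coefficients in $Y$ refer to the normalized measure, and $\hat h(z)=\int h(p)e^{-ipz}\dd p$. The equation becomes
\begin{gather*}
\pa_zG+p\pa_YG+F\pa_pG=0,\qquad G|_{z=0}=\mu(p)+a\Re(h(p)e^{iY}),\\
\hat F(z,n)=-iqnV_n(z)\hat\Pi(z,n),\qquad V_n=\frac{\eps}{P^2\tau(1+\tau^2k^2n^2)}.
\end{gather*}
Let $V=\eps/(k^2P^2\tau^3)$, an increasing function of $z$. Then $n^2V_n\le V$, and by \eqref{par} and \eqref{ell},
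\begin{gather}
V_1=(1+o(1))V,\qquad\int_0^{z_*}\sqrt V\dd z=\big(2/\sqrt{0.9}+o(1)\big)L,\label{V}\\
\|F\|_{L^\infty}+\|\pa_YF\|_{L^2}\lesssim V\|\Pi\|_{L^2},\qquad\|\pa_YF\|_{L^\infty}\le2V\|\Pi\|_{L^\infty}.\label{F}
\end{gather}

The profile $\mu$ will be even. Define the linear operator
\[
\cL\Pi(z,Y)=-\int_0^z\!\!\int\mu'(p)F(z',Y-(z-z')p)\dd p\dd z' .
\]
With $\cK(z)=q\int\mu'(p)\sin(pz)\dd p=-qz\hat\mu(z)$, we have
\[
\widehat{\cL\Pi}(z,n)=\int_0^zn\cK(n(z-z'))V_n(z')\hat\Pi(z',n)\dd z' .
\]
The linearized density is $a\Re(\ell(z)e^{iY})$, where
\begin{equation}\label{vol}
\ell(z)=\hat h(z)+\int_0^z\cK(z-z')V_1(z')\ell(z')\dd z' .
\end{equation}
The next lemma says that $\ell$ grows at more than half of the largest possible rate.

\begin{lemma}\label{lem41}
There is an even profile $\mu$ as in Proposition \ref{prop2} such that the following holds for large $T$. There are a function $h$ satisfying \eqref{ah} and $\|h\|_{C^1}\le T^2$, and a weight $w(z)=\exp\int_0^z\lambda$ with $\lambda$ nondecreasing and $\lambda\ge c\sqrt V$, such that:

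\noindent{\rm(i)} if $\Pi=\cN+\cL\Pi$ and $\|\cN\|_{L^2}\le w$ on an interval $[0,z']\subset[0,z_*]$, then $\|\Pi\|_{L^2}\le Cw$ there;

\noindent{\rm(ii)} $|\ell(z_*)|\ge e^{cL}w(z_*)^{1/2}$.
\end{lemma}

\begin{proof}
\emph{The case $q=-1$.} Let $\mu$ be the multiple of $(\chi*\chi)(p)/(1+p^2)$ with integral $1$, and let $h=\mu$ and $\lambda=1.1\sqrt V$. The function $\hat\mu$ is a positive multiple of $\hat\chi^2*e^{-|\cdot|}$, and $e^{-|z-z'|}\ge e^{-|z|}e^{-|z'|}$. Hence $e^{-|z|}\le\hat\mu(z)\le1$. It follows that $\|\cL\Pi(z)\|_{L^2}\le\int_0^z(z-z')V\|\Pi\|_{L^2}\dd z'$. Since $w''\ge1.21Vw$, we have $\int_0^z(z-z')Vw\dd z'\le w(z)/1.21$, and (i) follows.

The kernel and the source in \eqref{vol} are nonnegative. So $\ell\ge0$, and $Q=e^z\ell$ satisfies
\[
Q(z)\ge1+\int_0^z(z-z')V_1Q\dd z' .
\]
Let $\Theta=0.9\int_0^z\sqrt V$. Then $\Theta''/V=1.35(\tau/\eps)^{1/2}=o(1)$, so $(\cosh\Theta)''\le(\Theta'^2+\Theta'')\cosh\Theta\le V_1\cosh\Theta$. By comparison, $Q\ge\cosh\Theta$. Thus
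\[
\ell(z_*)w(z_*)^{-1/2}\ge\frac12\exp\Big(0.35\int_0^{z_*}\sqrt V\dd z-z_*\Big),
\]
and (ii) follows from \eqref{V} and $z_*\le T^{2\eta}=o(L)$.

\emph{The case $q=1$.} Here $kP=LT$. In terms of $\xi=\tau T\ge0.9$ we have $V=\xi^{-3}\le1.38$ and $\mathrm dz=-L\dd\xi$. Let $0<\delta\le1/200$ be a small absolute constant, fixed at the end of the proof. Take
\[
\mu(p)=\frac1{2\pi}\big(1+\ln(1+p^2)\big)\chi(\delta_1p),\qquad0<\delta_1\le1/2 .
\]
The sine transform of $p/(\pi(1+p^2))$ is $e^{-|z|}\operatorname{sgn}z$. So the part of $\mu'$ in which $\chi$ is not differentiated contributes to $\cK$ the convolution of $e^{-|z|}\operatorname{sgn}z$ with an approximate identity. By scaling, the other part contributes $O(\delta_1|\ln\delta_1|)$ in $L^1$. We may therefore fix $\delta_1$ so that, for $z>0$,
\[
\cK(z)=e^{-z}+\cK_1(z),\qquad\|\cK_1\|_{L^1(0,\infty)}\le\delta .
\]
Let
\[
\lambda=\Big(\frac V{1-2\delta}-1\Big)_++\delta\sqrt V .
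\]
Then $Vw\le(1-2\delta)(w'+w)$, and hence
\begin{equation}\label{one}
\int_0^z|\cK(z-z')|V_1w\dd z'\le(1-2\delta+1.38\delta)w(z)\le(1-\delta/2)w(z).
\end{equation}
This proves (i) for the modes $n=\pm1$. For the remaining modes, the multiplier in $\cL$ is bounded by $1.38\sum_{n\ge2}|\cK(n(z-z'))|/n$. The integral of this function is at most $1.38(\pi^2/6-1)(1+\delta)<0.9$. As $w$ is increasing, (i) follows.

Let $z_1<z_2$ correspond to $\xi=0.99$ and $\xi=0.95$. We choose $h$ so that the source in \eqref{vol} is concentrated near $z_2$:
\[
h(p)=\chi(p)\Big(\frac L{16\pi}\Big)^{1/2}e^{-Lp^2/16+ipz_2},\qquad\hat h=S+O(e^{-L/16}),\qquad S(z)=e^{-4(z-z_2)^2/L}.
\]
Clearly $|h|\le T\mu$ and $\|h\|_{C^1}\le T^2$. The $n$-th derivative of the Gaussian is at most $C^nL^{n/2}(n!)^{1/2}\le C^n(L^n+n!)$. Since $L,z_2\le k$ and
\begin{equation}\label{kn}
k^n\le e^{\sigma k^{1/\sigma}}(n!)^\sigma,
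\end{equation}
the Leibniz formula gives the last bound in \eqref{ah}.

Write $\ell=\ell_1+\ell_2$, where $\ell_2$ solves \eqref{vol} with the source $S\mathbf 1_{z\ge z_1}$. The source of $\ell_1$ is $O(e^{-0.0064L})$, so \eqref{one} gives
\begin{equation}\label{l1}
|\ell_1|\le Ce^{-0.0064L}w .
\end{equation}
The function $\ell_2$ is real and vanishes for $z<z_1$. For $z\ge z_1$ let $Q=S+\int_{z_1}^ze^{-(z-z')}V_1\ell_2\dd z'$. Then
\[
\ell_2=Q+\int_{z_1}^z\cK_1(z-z')V_1\ell_2\dd z',\qquad Q'=V_1\ell_2-Q+S'+S .
\]
On $[z_1,z_*]$ we have $|S'|\le0.4S$ and $1.02\le V_1\le1.38$. Suppose that $Q$ is positive and nondecreasing on $[z_1,z]$. The first identity then gives $|\ell_2-Q|\le2\delta Q$ on this interval, and the second gives
\[
Q'\ge\big((1-2\delta)V_1-1\big)Q>0 .
\]
Since $Q(z_1)>0$, by continuity these inequalities hold up to $z_*$. In particular $\ell_2\ge0$, so $Q(z_2)\ge S(z_2)=1$. Now
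\[
\int_{0.9}^{0.95}(\xi^{-3}-1)\dd\xi=0.01326\ldots,\qquad\int_{0.9}^1(\xi^{-3}-1)\dd\xi=0.01728\ldots .
\]
So for large $T$, and with an absolute constant $C$,
\[
\ln\ell_2(z_*)\ge(0.0132-C\delta)L,\qquad\ln w(z_*)\le(0.0173+C\delta)L .
\]
Both $0.0173-0.0064$ and $0.0173/2$ are less than $0.0132$. With \eqref{l1}, this proves (ii) once $\delta$ is small enough.
\end{proof}

\begin{lemma}\label{lem42}
For large $T$ there are $0<a\le e^{-cL}$ and $\bar z\in[0,z_*]$ such that for $0\le z\le\bar z$ we have $|\pa_pG|\le C$ and $G=0$ for $|p|\ge C$, while
\[
|\hat\Pi(\bar z,1)|\ge c\min\big(1,1/V(\bar z)\big).
\]
\end{lemma}

\begin{proof}
Let $\bar z$ be a point of $[0,z_*]$ where $|\ell|/\sqrt w$ attains its maximum $\ell_*$. By Lemma \ref{lem41} (ii), $\ell_*\ge e^{cL}$. Let $\Gamma=\max(1,V(\bar z)^{1/2})$ and $A(z)=a\ell_*\sqrt{w(z)}$. We choose $a$ so that $A(\bar z)=c_0\Gamma^{-2}$, with a small constant $c_0$. Then
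\begin{equation}\label{aA}
a\le e^{-cL},\qquad a|\ell|\le A,\qquad a|\ell(\bar z)|=A(\bar z),\qquad a\|h\|_{C^1}(1+z_*)\le A .
\end{equation}
We make the bootstrap assumption $\|\Pi\|_{L^2}\le2A$ on an interval $[0,z]\subset[0,\bar z]$. The properties of $\lambda$ give $\sqrt VA\lesssim A'$ and $VA\lesssim A''$. Therefore
\begin{equation}\label{IJ}
\int_0^zVA\dd z'\lesssim\Gamma A(z),\qquad\int_0^z(z-z')VA\dd z'\lesssim A(z).
\end{equation}

Let $(\mathsf Y(z'),\mathsf p(z'))$ be the characteristic that passes through $(Y,p)$ at time $z$. By \eqref{F} and \eqref{IJ}, for $0\le z'\le z$,
\[
|\mathsf p(z')-p|\lesssim\Gamma A(z)\le c_0,\qquad|\mathsf Y(z')-Y+(z-z')p|\lesssim(z-z')\Gamma A(z).
\]
This bounds the support of $G$. For any function $\zeta(Y)$ with $|\zeta|\le d$, Minkowski's inequality gives $\|F(\cdot+\zeta)-F\|_{L^2}\le2d\|\pa_YF\|_{L^2}$. Hence, for each $p$,
\[
\int_0^z\big\|F(z',\mathsf Y(z'))-F(z',Y-(z-z')p)\big\|_{L^2_Y}\dd z'\lesssim\Gamma A(z)\int_0^z(z-z')VA\dd z'\lesssim\Gamma A(z)^2 .
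\]
Now $G(z,Y,p)=\mu(\mathsf p(0))+a\Re(h(\mathsf p(0))e^{i\mathsf Y(0)})$, with $\mathsf p(0)=p-\int_0^zF(z',\mathsf Y(z'))\dd z'$. We expand $\mu$ to first order, integrate in $p$, and use \eqref{aA} for the term containing $h$. The result is
\[
\Pi=a\Re(\hat h(z)e^{iY})+\cL\Pi+\cN,\qquad\|\cN\|_{L^2}\lesssim\Gamma^2A^2=\Gamma^2a^2\ell_*^2\,w .
\]
By Lemma \ref{lem41} (i),
\[
\|\Pi-a\Re(\ell e^{iY})\|_{L^2}\le C\Gamma^2A^2\le Cc_0A\le A/4
\]
if $c_0$ is small. This closes the bootstrap, and it gives $|\hat\Pi(\bar z,1)|\ge A(\bar z)/4$.

The same formula for $G$ gives $\|\Pi\|_{L^\infty}\lesssim\Gamma A$. By \eqref{F} and \eqref{IJ},
\[
\int_0^z(z-z')\|\pa_YF\|_{L^\infty}\dd z'\lesssim\Gamma A(z)\le c_0,
\]
so we may assume that this integral is at most $1/2$. The function $\varphi=\pa_p\mathsf Y$ solves $\varphi''=(\pa_YF)\varphi$ with $\varphi(z)=0$ and $\varphi'(z)=1$. It follows that $|\varphi'|\le2$ on $[0,z]$. Thus $|\pa_p\mathsf p(0)|\le2$ and $|\pa_p\mathsf Y(0)|\le2z$, and \eqref{aA} gives $|\pa_pG|\le C$.
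\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Take $\mu,h,a,\bar z$ from Lemmas \ref{lem41} and \ref{lem42}, and let $\bar s$ correspond to $\bar z$. Let $g$ solve \eqref{g}, \eqref{late}. Suppose that $\|\pa_y\Phi\|_{L^\infty}\le M$ on $[s_1,\bar s]$. On this interval, $g$ and $g^\per$ are then supported in $|p|\le p_*:=CP+M\ln T$. Their difference satisfies
\[
(\pa_s+p\pa_y+E\pa_p)(g-g^\per)=-(E-E^\per)\pa_pg^\per .
\]
Let $D(s)=\iint e^{-T_1|y|/2}|g-g^\per|\dd y\dd p$. The kernel of $\pa_y(1-\tau^2\pa_y^2)^{-1}$ has modulus $\frac12\tau^{-2}e^{-|y|/\tau}$, and $T_1\le1/\tau$. So
\begin{equation}\label{loc}
\int e^{-T_1|y|/2}|\pa_y(\Phi-\Phi^\per)|\dd y\le2\tau^{-1}D .
\end{equation}
By Lemma \ref{lem42}, $\int\sup_y|\pa_pg^\per|\dd p\lesssim\eps$. Therefore $D'\le(T_1p_*/2+C\eps\tau^{-2})D$. At time $s_1$ the two solutions agree for $|y|\le1$, so $D(s_1)\lesssim e^{-T_1/2}$. For large $T$, \eqref{par} gives
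\[
D(\bar s)\lesssim\exp(-T_1/2+p_*/2+C\eps T)\le e^{-T_1/4}.
\]
We now test $\pa_y\Phi(\bar s)$ against $e^{-iky}$ over one period $[0,2\pi/k]$. By \eqref{loc}, Lemma \ref{lem42} and $T_1\le1/\tau\le T/0.9$,
\[
M\ge\frac{\eps k\,|\hat\Pi(\bar z,1)|}{1+\tau^2k^2}-CkTe^{-T_1/4}\ge c\min\Big(\frac{\eps T_1^2}k,\frac kT\Big)-1\ge cT^\eta-1 .
\]
This is impossible for large $T$.
\end{proof}

\section{Estimate of the initial data}
Finally we prove Proposition \ref{prop3}. We solve backwards from $s_1$, so $\tau$ increases from $1/T_1$ to $1$. Only derivatives of order below about $(\theta T_1)^{1/2}$, with $\theta$ as below, will suffer a loss of derivatives. At those orders the oscillating part of \eqref{late} is too small to matter. Let
\begin{gather*}
\theta=(\ln T)^{-8},\qquad m=\lceil(\theta T_1)^{1/2}\rceil+1,\\
M_n=R^n(n!)^{3/2}\max\big\{1,(n!/m!)^{\sigma-3/2}\big\}.
\end{gather*}
Then $M_n=R^n(n!)^{3/2}$ for $n\le m$, and $R^n(n!/m!)^\sigma\le M_n\le R^n(n!)^\sigma$ for all $n$. Since $m\ln m=o(L)$ and $k^{1/\sigma}=o(L)$, we have $ae^{Ck^{1/\sigma}}(m!)^\sigma\le1$ for large $T$. So by \eqref{ah}, \eqref{kn} and the Leibniz formula, there is $R\ge1$ independent of $T$ such that
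\begin{equation}\label{gs1}
\|\pa^\gamma g(s_1)\|_{L^\infty}\lesssim\eps P^{-1}M_{|\gamma|},\qquad\forall\ \gamma\in\mathbb N^2 .
\end{equation}

\begin{lemma}\label{lem51}
For large $T$ and $1/T_1\le\tau\le1$ we have
\[
\|\pa_y^nE\|_{L^\infty}\le e(\tau)(2R)^n(n!)^\sigma\quad\forall\ n\ge0,\qquad\text{where}\quad\int_{1/T_1}^1e(\tau)\dd\tau\le1 .
\]
\end{lemma}

\begin{proof}
Let $(r,u)$ solve \eqref{ru} with $s_0=s_1$, and let $\psi=\pa_yu$. Write $|r_n|=\int\|r_n\|_{L^\infty_y}\dd b$ and $|\psi_n|=\|\psi_n\|_{L^\infty_{y,b}}$. By \eqref{gs1}, at $\tau=1/T_1$ we have $|r_n|\lesssim\eps M_n$ and $\psi=0$. For $n\ge0$,
\begin{align}
(\pa_s+u\pa_y)r_n&=-\sum_{i=0}^n\binom{n+1}{i+1}\psi_ir_{n-i},\label{br}\\
(\pa_s+u\pa_y)\psi_n&=-\sum_{i=0}^n\binom{n+1}{i+1}\psi_i\psi_{n-i}-q\tau^{-1}\Phi_{n+2}.\label{bpsi}
\end{align}

We replace the weights of Section 2 by the following ones, where $\nu=n+1$ and $\tau_n=\theta\nu^{-2}$:
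\begin{gather*}
\omega_n=\theta^{1/2}(\tau+\tau_n)^{-3/2},\qquad\pi_n=(1+\tau/\tau_n)^{3/2},\\
\Lambda_n=\frac1{100}\int_0^\tau(\nu+\omega_n)\dd\tau',\qquad B_n=M_ne^{\Lambda_n}.
\end{gather*}
Direct computation gives
\[
\theta\omega_n\pi_n=\nu^3,\qquad\pi_n\lesssim\theta^{-3/2}\nu^3,\qquad\Lambda_n\le0.03\nu,\qquad0\le\Lambda_{n+1}-\Lambda_n\le0.03 .
\]
The sequence $M_n/(R^n(n!)^{3/2})$ is log-convex and starts at $1$, so it is supermultiplicative. With $l=\min(i,n-i)$ and $\binom ni\ge2^l$, we obtain
\begin{equation}\label{bprod}
\binom{n+1}{i+1}B_iB_{n-i}\le\frac\nu{i+1}\binom ni^{-1/2}e^{\Lambda_l}B_n\lesssim\frac\nu{i+1}\Big(\frac34\Big)^lB_n .
\end{equation}

Fix $N\ge m$. On an interval $[1/T_1,\tau_*]$ where $(r,u)$ exists, let $\cR,\cU$ be the smallest numbers such that
\[
|r_n|\le\cR\pi_nB_n,\qquad|\psi_n|\le\cU\nu^3B_n,\qquad0\le n\le N .
\]
We apply \eqref{bprod}, treating $i\le n/2$ and $i>n/2$ separately. The right side of \eqref{br} has norm
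\[
\lesssim\cR\cU\big(\nu\pi_n+\theta^{-3/2}\nu^3\big)B_n\le\theta^{-1/2}\cR\cU(\nu+\omega_n)\pi_nB_n,
\]
and the sum in \eqref{bpsi} is $\lesssim\cU^2\nu^4B_n$. For the force there are two cases. If $\tau\ge\tau_n$, then \eqref{ell} gives
\[
\tau^{-1}\|\Phi_{n+2}\|_{L^\infty}\le2\tau^{-3}|r_n|\lesssim\cR\theta^{-1}\omega_n^2\pi_nB_n=\cR\theta^{-2}\omega_n\nu^3B_n .
\]
If $\tau<\tau_n$, then $\nu^2<\theta T_1$, so $n+2\le m$. In this case $\pi_{n+2}\lesssim1$ and $B_{n+2}\lesssim\nu^3B_n$, and
\[
\tau^{-1}\|\Phi_{n+2}\|_{L^\infty}\le\tau^{-1}|r_{n+2}|\lesssim\cR\tau^{-1}\nu^3B_n .
\]
Now $\pi_n$ increases with $\tau$, and $\pa_\tau B_n=(\nu+\omega_n)B_n/100$. Integration along characteristics yields
\[
\cR\lesssim\eps+\theta^{-1/2}\cR\cU,\qquad\cU\lesssim(\theta^{-2}+\ln T)\cR+\cU^2,
\]
with constants independent of $N$. Since $\eps=T^{-\eta}$, the assumption $\cU\le\eps^{1/2}$ implies $\cR\lesssim\eps$ and $\cU=o(\eps^{1/2})$. By continuity these bounds hold up to $\tau=1$, for every $N$. Finally,
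\[
\|\pa_y^nE\|_{L^\infty}\le\tau^{-1}|r_{n+1}|\le C\eps\theta^{-3/2}\tau^{-1}(2R)^n(n!)^\sigma,
\]
and $\eps\theta^{-3/2}\ln T_1\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
By Lemma \ref{lem51}, $p$ changes by at most $1$ along a characteristic between $s_1$ and $0$. The flow preserves area, so the claims about the support follow. For $n\ge1$ let
\[
K_n=\max_{1\le|\gamma|\le n}\frac{\|\pa^\gamma g\|_{L^\infty}}{(2R)^{|\gamma|}(|\gamma|!)^\sigma}.
\]
By \eqref{gs1}, $K_n\lesssim\eps/P$ at $\tau=1/T_1$. If $|\gamma|=n$, differentiating \eqref{g} gives
\[
\frac{|(\pa_s+p\pa_y+E\pa_p)\pa^\gamma g|}{(2R)^n(n!)^\sigma}\le\bigg(n+2R\,e(\tau)\sum_{i=1}^n\binom ni\Big(\frac{i!\,(n+1-i)!}{n!}\Big)^\sigma\bigg)K_n .
\]
As $i!\,(n+1-i)!\le n!$ and $\sigma>2$, the sum is at most $\sum_{i=1}^n(n+1-i)^2\binom ni^{-1}\lesssim n$. Gr\"onwall's inequality gives $K_n\le C^{n+1}\eps/P$ at $\tau=1$. The case $\gamma=0$ holds because $\|g\|_{L^\infty}$ is conserved.
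\end{proof}

\end{document}
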